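\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coroll}[theo]{Corollary}
\newtheorem{conj}[theo]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theo]{Definition}
\newtheorem{example}[theo]{Example}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\db}{\bar\partial}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\pr}{\mathrm{pr}}

\begin{document}

\title[Beauville's conjecture on Poisson degeneracy loci]{Beauville's Conjecture on Poisson Degeneracy Loci in Rank Two and in Low Dimension}
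\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Beauville's conjecture on the dimension of Poisson degeneracy loci for projective manifolds of dimension at most five, for generically symplectic projective sixfolds, and for Poisson structures of rank two on projective manifolds of any dimension. In each of these cases, a Poisson structure which vanishes at a point vanishes along a curve. The main step holds in all dimensions and ranks: if there is a zero, then the Zariski closure of every two-dimensional symplectic leaf contains a curve of zeros. As a side result, we show that the conjecture has to be read for the closed degeneracy loci, because its version for the strata of constant rank fails on $\PP^{10}$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A \emph{Poisson structure} on a complex manifold $X$ is a holomorphic bivector field $\pi$ with $[\pi,\pi]=0$. The \emph{rank} of $\pi$ is the largest rank $r$ of the maps $\pi_x\colon T^*_xX\to T_xX$, and $\pi$ is \emph{generically symplectic} if $r=\dim X$. For an even integer $s$, the \emph{degeneracy locus} $D_s\subseteq X$ is the set where $\pi$ has rank at most $s$. Thus $D_0$ is the zero set of $\pi$. The Jacobi identity makes these loci much larger than those of a general bivector field. Bondal \cite{Bon} conjectured that $\dim D_s>s$ for all even $s<\dim X$ when $X$ is Fano. Beauville \cite[Conjecture 5]{Bea} proposed that the estimate needs no positivity at all, as long as the locus is not empty.

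\begin{conj}[Beauville]\label{conj}
Let $\pi$ be a Poisson structure of rank $r$ on a projective manifold, and let $s<r$ be even. If $D_s\neq\emptyset$, then $\dim D_s>s$.
\end{conj}

In \cite{Bea} the conjecture is printed for the strata $D_s\setminus D_{s-2}$. For $s=0$ there is no difference. In general the printed version is false for an elementary reason (Example \ref{ex:sp4}), so we use the closed loci, as Bondal does.

For Fano manifolds, the conjecture is known in dimension three \cite{Pol}, four \cite{GP} and five \cite{DPPT26} (see also \cite{Aza}). These proofs rely on the anticanonical bundle being an ample Poisson module. Much less is known for arbitrary projective manifolds. The case of threefolds follows from Druel's classification \cite{Dr99}. The largest locus $D_{r-2}$ is treated in \cite[Proposition 4]{Bea}, under a non-vanishing assumption on a power of $c_1(X)$, and further in \cite[Section 7]{Dr17}. The existence of zeros is studied in \cite[Section 6.3]{DPPT24}. To our knowledge, Conjecture \ref{conj} was open in every dimension greater than three. We prove the following two theorems.

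\begin{theo}\label{theo:A}
Let $\pi$ be a Poisson structure on a projective manifold $X$. Assume that $\langle\tau,\pi\rangle=0$ for all $\tau\in H^0(X,\Omega^2_X)$, as is the case when $\pi$ has a zero. Then every Poisson subvariety of positive dimension contained in $D_2$ contains a curve on which $\pi$ vanishes.
\end{theo}

\begin{theo}\label{theo:B}
Conjecture \ref{conj} holds in each of the following cases:
\begin{itemize}
\item[i)] $\dim X\le 5$;
\item[ii)] $\pi$ has rank two;
\item[iii)] $\pi$ is generically symplectic, and either $\dim X=6$ or $s\ge\dim X-4$.
\end{itemize}
\end{theo}

We do not settle the conjecture in general. The first case left open is that of Poisson structures of rank four on sixfolds.

Our set-up resembles a construction of Maglio, Tortorella and Vitagliano \cite{MTV}. They deal with a line bundle valued $1$-form that has zeros by replacing its kernel, whose rank jumps, with its \emph{homotopy kernel}, i.e.~a mapping cone, and they do their computations on the Atiyah algebroid of the line bundle. We consider the contraction $\iota_\pi\colon\Omega^2_X\to\OO_X$, whose kernel jumps exactly along $D_0$. A single zero of $\pi$ forces the square of an ample class to lift to the homotopy kernel of $\iota_\pi$ over the whole of $X$. This lift is our substitute for an ample Poisson module.

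If Theorem \ref{theo:A} failed, there would be a projective variety whose symplectic leaves form a regular foliation $F$ of rank two away from finitely many points. We exclude this in four steps.
\begin{enumerate}
\item[(S1)] The lift can be chosen with compact support in the regular locus.
\item[(S2)] Integrating it over a fibre power shows that the leaves are not covered by algebraic curves.
\item[(S3)] Hence, up to a finite cover, either $F$ is flat or it has a flat line subsheaf.
\item[(S4)] Both possibilities are ruled out by deciding which subsheaves of $F$ lift to the Atiyah algebroid of the ample line bundle.
\end{enumerate}
Step (S2) is a variant of Bott's vanishing theorem \cite{Bott}, which was brought into the subject by Polishchuk \cite{Pol}. Step (S3) follows the pattern of the singular Beauville--Bogomolov decomposition, due to Druel \cite{Dr18} and H\"oring--Peternell \cite{HP}. Step (S4) uses a twisted form of a classical argument on vector fields (see \cite{Lie}). The pairing of $\pi$ with holomorphic forms, and numerically flat foliations, already appear in this context in \cite{DPPT24}.

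Section \ref{sec:atiyah} introduces Atiyah algebroids and homotopy kernels. Section \ref{sec:models} contains (S1) and (S2). Section \ref{sec:rank2} contains (S3), (S4) and the proof of Theorem \ref{theo:A}. Theorem \ref{theo:B} is proved in Section \ref{sec:loci}. The less standard results that we quote are stated in Appendix \ref{app}.

We assume familiarity with Hodge theory and slope stability. Varieties are complex and irreducible. A \emph{Poisson subvariety} is a closed subvariety which is a union of symplectic leaves. If $Y$ is one, then so are the irreducible components of $\Sing Y$ and of $Y\cap D_s$ \cite{Pol}, \cite[Section 3]{GP}.

\section{Atiyah Algebroids and Homotopy Kernels}\label{sec:atiyah}

\subsection{Lifts to the Atiyah Algebroid}

Let $L$ be a holomorphic line bundle on a complex manifold $M$, and let $\Theta$ be the Chern form of a Hermitian metric on $L$. The derivations of $L$ form the \emph{Atiyah algebroid} $DL$, which is an extension
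\[
0\longrightarrow\OO_M\longrightarrow DL\longrightarrow TM\longrightarrow 0 .
\]
We say that a holomorphic bundle map $v\colon V\to TM$ \emph{lifts} if it factors through $DL$. The class of the pulled back extension $v^*DL$ is a non-zero multiple of $[\iota_v\Theta]\in H^1(M,V^*)$. So $v$ lifts if and only if $\iota_v\Theta$ is $\db$-exact.

\begin{lemma}[Bott]\label{lem:bott}
Let $F\subseteq TM$ be a subbundle of corank $q$, with annihilator $F^\perp\subseteq\Omega^1_M$. If the inclusion of $F$ lifts, then $\Theta$ is $\db$-cohomologous to a $(0,1)$-form with values in $F^\perp$. In particular $\Theta^{q+1}$ is $\db$-exact.
\end{lemma}

\begin{proof}
Write $\iota_F\Theta=\db\mu$, with $\mu$ a smooth section of $F^*$, and extend $\mu$ to a $(1,0)$-form $\alpha$. Then $\Theta+\db\alpha$ is annihilated by $F$. Its $(q+1)$-th power vanishes because $F^\perp$ has rank $q$.
\end{proof}

\subsection{The Homotopy Kernel of a Multivector Field}

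Let $v$ be a holomorphic $p$-vector field on $M$, with $p>0$ even. The contraction $\iota_v\colon\Omega^p_M\to\OO_M$ commutes with $\db$. Its kernel is a vector bundle of corank one only away from the zeros of $v$. We use instead the \emph{homotopy kernel} (cf.~\cite{MTV}), i.e.~the two-term complex $\Omega^p_M\to\OO_M$. A Dolbeault cocycle of degree $p$ in it is a pair $(\Phi,\gamma)$, where $\Phi$ is a $(p,p)$-form, $\gamma$ is a $(0,p-1)$-form, and
\[
\db\Phi=0,\qquad \iota_v\Phi=\db\gamma .
\]

We will use a pointwise identity. If $n=\dim M$, then for every $(1,1)$-form $\Theta$ and every $(p,0)$-form $\tau$,
\begin{equation}\label{eq:pointwise}
\iota_v(\Theta^p)\wedge\tau\wedge\Theta^{n-p}=\kappa\,\langle\tau,v\rangle\,\Theta^n ,
\end{equation}
where $\kappa\ne0$ depends only on $n$ and $p$. For positive $\Theta$ this is checked on the monomials of a unitary frame. The general case follows because both sides are polynomial in $\Theta$.

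\begin{prop}\label{prop:lift}
Let $X$ be a projective manifold with K\"ahler form $\Theta_0$. Let $v$ be a holomorphic $p$-vector field, with $p>0$ even, such that $\langle\tau,v\rangle=0$ for all $\tau\in H^0(X,\Omega^p_X)$. This holds if $v$ has a zero.
\begin{itemize}
\item[i)] Every form $\Phi$ which is $\db$-cohomologous to $\Theta_0^p$ is part of a cocycle $(\Phi,\gamma)$ in the homotopy kernel of $\iota_v$.
\item[ii)] Suppose that $\Phi$ vanishes on a union $V$ of $p-1$ Stein open sets, and let $\Sigma\subseteq V$ be compact. Then $\gamma$ can be chosen to vanish near $\Sigma$.
\end{itemize}
\end{prop}

\begin{proof}
The function $\langle\tau,v\rangle$ is constant, so it vanishes if $v$ has a zero. By Hodge theory, $(\beta,\tau)\mapsto\int_X\beta\wedge\tau\wedge\Theta_0^{\dim X-p}$ is a perfect pairing between $H^p(X,\OO_X)$ and $H^0(X,\Omega^p_X)$. By \eqref{eq:pointwise}, the form $\iota_v\Theta_0^p$ pairs to zero with every $\tau$. So it is $\db$-exact, and so is $\iota_v\Phi$. This proves i).

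In ii), $\gamma$ is $\db$-closed on $V$, and $H^{p-1}(V,\OO_V)=0$ by \v Cech cohomology. Hence $\gamma|_V=\db g$. Replace $\gamma$ with $\gamma-\db(\chi g)$, where $\chi$ has compact support in $V$ and equals $1$ near $\Sigma$.
\end{proof}

\section{Rank Two Models}\label{sec:models}

Throughout this section and the next one, $(X,\pi)$ satisfies the hypothesis of Theorem \ref{theo:A}. We fix a very ample line bundle $L$ on $X$, with a K\"ahler Chern form $\Theta_0$.

\subsection{Definition and First Properties}

\begin{definition}
A \emph{model} consists of a normal projective variety $Y$ of dimension $n\ge2$, a finite morphism $\nu\colon Y\to X$, and a finite set $\Sigma\subseteq Y$, such that
\begin{itemize}
\item[i)] $U:=Y\setminus\Sigma$ is smooth and $\nu|_U$ is an immersion;
\item[ii)] along $U$, the bivector $\pi$ is tangent to $U$ and has rank two.
\end{itemize}
\end{definition}

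Our aim is to show that there are no models, so we suppose that one is given. We keep the symbols $\pi$, $L$, $\Theta_0$ for the induced objects on $U$ or $Y$. The symplectic leaves of $U$ form a regular foliation $F\subseteq TU$ of rank two. Their symplectic form $\omega$ trivializes $\det F$, and $F\cong F^*$.

Since $Y$ is normal, holomorphic functions on $U$ are constant, and holomorphic sections of algebraic vector bundles on $U$ are algebraic. A connected finite \'etale cover of $U$ extends to a finite cover of $Y$, which is again a model. We call this operation \emph{passing to a cover}.

Modify the metric of $L$ so that it is flat on small disjoint balls around the points of $\nu(\Sigma)$, and let $\Theta$ be the new Chern form. Apply Proposition \ref{prop:lift} to $\Theta^2$ and pull back to $U$. We get
\begin{equation}\label{eq:S1}
\iota_\pi\Theta^2=\db\gamma,\qquad\text{where $\Theta$ and $\gamma$ have compact support in $U$.}
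\end{equation}
This is step (S1). Note that $\int_U\Theta^n=L^n>0$.

\begin{lemma}\label{lem:2forms}
We have $\langle\tau,\pi\rangle=0$ for all $\tau\in H^0(U,\Omega^2_U)$. In particular $n\ge3$.
\end{lemma}

\begin{proof}
The function $\langle\tau,\pi\rangle$ is constant. By \eqref{eq:pointwise}, \eqref{eq:S1} and Stokes' theorem,
\[
\kappa\langle\tau,\pi\rangle L^n=\int_U\db\gamma\wedge\tau\wedge\Theta^{n-2}=0 .
\]
If $n$ were $2$, the form $\tau=\omega$ would contradict this.
\end{proof}

In what follows, $S$ is a general member of $|mL|$ with $m\gg0$. It is a projective manifold of dimension $n-1\geq 2$ contained in $U$.

\begin{lemma}\label{lem:Fnolift}
The inclusion $F\to TU$ does not lift.
\end{lemma}

\begin{proof}
Otherwise $\Theta^{n-1}$ is $\db$-exact on $U$ by Lemma \ref{lem:bott}, whereas $\int_S\Theta^{n-1}>0$.
\end{proof}

\subsection{Flat Bundles}

We call an algebraic vector bundle $V$ on $U$ \emph{flat} if $V|_S$ is unitary flat for general $S\in|mL|$ and all $m\gg0$. For such a bundle and $m\gg0$, the restriction map
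\begin{equation}\label{eq:surj}
H^0(U,\Omega^1_U\otimes V)\longrightarrow H^0(S,\Omega^1_S\otimes V)
\end{equation}
is surjective. Indeed, a section on the right lifts to $\Omega^1_U|_S\otimes V$, because $H^1(S,V(-S))=0$ by Kodaira vanishing. It then extends to $U$ by Theorem \ref{app:restr}.i).

We also note that an extension of algebraic vector bundles on $U$ splits if it splits on $S$, with $m$ large enough. Indeed, by Theorem \ref{app:restr}.i), the splitting extends to $U$ and the extended map is still a splitting.

\begin{lemma}\label{lem:lieb}
Let $V$ be flat and let $v\colon V\to TU$ be a bundle map. Then $v$ lifts if and only if $\tr(\sigma\circ v)=0$ for all $\sigma\in H^0(U,\Omega^1_U\otimes V)$.
\end{lemma}

\begin{proof}
The form $\sigma\wedge\Theta^n$ is zero for degree reasons. Contracting it with $v$ and pairing $V$ with $V^*$ gives
\[
\tr(\sigma\circ v)\,\Theta^n=n\,\langle\sigma\wedge\iota_v\Theta\rangle\wedge\Theta^{n-1}.
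\]
The function $\tr(\sigma\circ v)$ is constant. The form $\langle\sigma\wedge\iota_v\Theta\rangle\wedge\Theta^{n-2}$ is $\db$-closed with compact support. So the Poincar\'e--Lelong formula yields
\[
\tr(\sigma\circ v)\,L^n=\frac nm\int_S\langle\sigma\wedge\iota_v\Theta\rangle\wedge\Theta^{n-2}.
\]
Since $V|_S$ is unitary flat, the last integral is a perfect pairing between $H^0(S,\Omega^1_S\otimes V)$ and $H^1(S,V^*)$. By \eqref{eq:surj}, all the traces vanish if and only if $\iota_v\Theta$ is exact on $S$. This means that the extension $v^*DL$ splits on $S$, or equivalently on $U$.
\end{proof}

\subsection{Curves in the Leaves}

We come to step (S2).

\begin{prop}\label{prop:curves}
There is no dominant rational map $f\colon Y\dashrightarrow B$ whose general fibres are curves tangent to $F$.
\end{prop}

\begin{proof}
We first move the cocycle \eqref{eq:S1} from the homotopy kernel to the ordinary kernel. Choose a smooth $(2,0)$-form $\tilde\omega$ on $U$ with $\iota_\pi\tilde\omega=1$, and set
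\[
\Xi:=\Theta^2-\db(\tilde\omega\wedge\gamma).
\]
This form is $\db$-closed, it has compact support, and $\iota_\pi\Xi=0$. The kernel of $\iota_\pi$ on $\Omega^2_U$ is $F^\perp\wedge\Omega^1_U$. Hence $\Xi$ lies in the ideal generated by $F^\perp$.

Suppose that $f$ exists, so that $\dim B=n-1$. Replace $B$ with its Stein factorization and shrink it. We may then assume that $B$ is smooth, and that $f$ is a smooth surjective morphism $U_0\to B$ on a Zariski open set $U_0\subseteq U$, with connected fibres tangent to $F$. Local first integrals of $F$ are constant along the fibres. Therefore, for $b\in B$, there is a subspace $N_b\subseteq T^*_bB$ of dimension $n-2$ such that
\[
F^\perp_x=f^*N_b\qquad\text{for all }x\in f^{-1}(b).
\]
Let $W_0=U_0\times_B\dots\times_BU_0$, with $n-1$ factors, and let $W$ be its closure in $Y^{n-1}$. It has dimension $2n-2$. Consider the number
\[
I:=\int_W\pr_1^*\Theta_0^2\wedge\dots\wedge\pr_{n-1}^*\Theta_0^2 .
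\]

We claim that $I>0$. At a point of $W_0$ over $b$, choose a basis $\beta_1,\dots,\beta_{n-1}$ of $T^*_bB$. On the $j$-th factor choose a covector $t_j$ which is non-zero on the fibre of $f$. The $\beta_j$ and the $t_j$ together form a basis of the cotangent space of $W_0$. Since $\Theta_0$ is positive on $U$, for some $\varepsilon>0$ we have
\[
\pr_j^*\Theta_0\ \ge\ \varepsilon\,(i\beta_j\wedge\bar\beta_j+it_j\wedge\bar t_j).
\]
So the integrand is positive on $W_0$, which proves the claim.

On the other hand, $I$ is an intersection number, so $\Theta_0$ can be replaced with $\Theta$ in its definition. By Stokes' theorem on the analytic set $W\cap U^{n-1}$, where all our forms have compact support, $\Theta^2$ can then be replaced with $\Xi$. At a point of $W_0$ over $b$, each of the $n-1$ forms $\pr_j^*\Xi$ lies in the ideal generated by the same space $N_b$. As $\dim N_b=n-2$, their product is zero. Thus $I=0$, a contradiction.
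\end{proof}

A line bundle $G$ on $U$ is \emph{numerically trivial} if $G\cdot L^{n-1}=G^2\cdot L^{n-2}=0$. These numbers are computed on complete intersections in $U$. By Lemma \ref{app:pic}, such a bundle is flat.

\begin{coroll}\label{cor:psef}
No non-zero foliation contained in $F$ is algebraically integrable. The bundle $F$ is pseudoeffective. Every saturated line subsheaf $G\subseteq F$ satisfies $G\cdot L^{n-1}\le0$, and it is numerically trivial if equality holds.
\end{coroll}

\begin{proof}
For foliations of rank one, the first claim is Proposition \ref{prop:curves}. If $F$ itself were algebraically integrable, we could cut its leaves with the level sets of a rational function and reduce to rank one.

By Theorem \ref{app:druel}, the bundles $F^*\cong F$ and $G^{-1}$ are pseudoeffective. They remain so on a very general complete intersection surface, since only countably many sections are involved. A pseudoeffective line bundle on a surface has non-negative degree, and it is numerically trivial if the degree is zero.
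\end{proof}

\section{Symplectic Leaves of Dimension Two}\label{sec:rank2}

\subsection{A Dichotomy}

The next statement is step (S3).

\begin{prop}\label{prop:dich}
After passing to a cover, one of the following holds:
\begin{itemize}
\item[i)] $F$ is stable and flat;
\item[ii)] $F$ has a numerically trivial saturated line subsheaf.
\end{itemize}
\end{prop}

\begin{proof}
If $F$ is not stable, then ii) holds by Corollary \ref{cor:psef}. So let $F$ be stable. Take very general complete intersections $C\subseteq Z\subseteq U$ of dimensions one and two, cut out by hypersurfaces of successively large degrees. By Theorem \ref{app:restr}, the bundle $F|_C$ is stable, and $H^0(U,\Sym^{12}F)=H^0(C,\Sym^{12}F)$. By the Narasimhan--Seshadri theorem, $F|_C$ is unitary flat. Let $K\subseteq SU(2)$ be the closure of its monodromy group.

Suppose first that $H^0(U,\Sym^{12}F)=0$. A proper closed subgroup of $SU(2)$ is contained in the normalizer of a maximal torus, or in a binary octahedral or icosahedral group. Each of these fixes a non-zero binary form of degree $12$. Hence $K=SU(2)$. All the bundles $\Sym^lF|_C$ are then stable, and so are the bundles $\Sym^lF|_Z$. Moreover, the algebraic holonomy group of $F|_Z$ is $SL_2(\C)$. As $F|_Z$ is pseudoeffective, Theorem \ref{app:HP} gives $c_2(F)\cdot L^{n-2}=0$. Thus $F|_S$ is stable, with trivial determinant and with $c_2\cdot L^{n-3}=0$. It is therefore unitary flat \cite{MR}, and i) holds.

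Suppose now that there is a non-zero $g\in H^0(U,\Sym^{12}F)$, and take $C$ general with respect to $g$. Since $F\cong F^*$, the section $g$ defines a divisor in the bundle of lines in $F$. Let $R$ be this divisor with its reduced structure. A holomorphic section of a unitary flat bundle on $C$ is parallel. So $g$ has no zeros on $C$, and its roots have constant multiplicities along $C$. Consequently $R\to U$ is finite and \'etale over the points of $C$.

The curve $C$ meets every divisor of $Y$. Hence the normalization $U'$ of $U$ in the function field of a component of $R$ is unramified in codimension one. By purity of the branch locus, $U'\to U$ is \'etale. On $U'$, the tautological root of $g$ spans a saturated line subsheaf of $F$. Over $C$ this subsheaf is parallel, so its degree is zero. By Corollary \ref{cor:psef}, applied to the cover, ii) holds.
\end{proof}

\subsection{The Stable Case}

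\begin{prop}\label{prop:stable}
The bundle $F$ is not both stable and flat.
\end{prop}

\begin{proof}
Suppose that it is. By Lemmas \ref{lem:Fnolift} and \ref{lem:lieb}, there is a bundle map $\sigma\colon TU\to F$ whose restriction to $F$ has non-zero trace. A stable bundle has only scalar endomorphisms, so we can normalize $\sigma|_F$ to be the identity. Then $\tau=\sigma^*\omega$ is a holomorphic $2$-form with $\langle\tau,\pi\rangle\neq0$. This contradicts Lemma \ref{lem:2forms}.
\end{proof}

\subsection{Line Subsheaves}

Now let $G\subseteq F$ be a numerically trivial saturated line subsheaf. We write $u\colon G\to TU$ for the inclusion. It may vanish in codimension two. We reach a contradiction through three lemmas.

\begin{lemma}\label{lem:step1}
We can choose $G$ so that $u$ lifts.
\end{lemma}

\begin{proof}
If $u$ does not lift, Lemma \ref{lem:lieb} gives $\sigma\in H^0(U,\Omega^1_U\otimes G)$ with $\sigma\circ u=1$. Then $F=G\oplus G'$, where $G'=\ker(\sigma|_F)\cong G^{-1}$ is numerically trivial. If the inclusion $u'$ of $G'$ did not lift either, there would be $\sigma'\in H^0(U,\Omega^1_U\otimes G')$ with $\sigma'\circ u'=1$. Since $G\otimes G'\cong\OO_U$, the product $\sigma\wedge\sigma'$ would be a holomorphic $2$-form which is non-zero on $\pi$. This contradicts Lemma \ref{lem:2forms}. So $u'$ lifts, and we replace $G$ with $G'$.
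\end{proof}

From now on we fix a lift $\tilde u\colon G\to DL$.

\begin{lemma}\label{lem:step2}
After passing to a cover, $G$ is trivial.
\end{lemma}

\begin{proof}
A torsion line bundle becomes trivial on a cyclic \'etale cover. So assume that $G$ is not torsion. By Lemma \ref{app:pic}, after passing to a cover we have $G=a^*P|_U$. Here $a$ is the Albanese map of a resolution of $Y$, and $P$ is a unitary flat line bundle on the Albanese variety. For $j>0$ we have
\begin{equation}\label{eq:nosec}
H^0(U,G^{-j})=0,
\end{equation}
because a non-zero section of a line bundle of degree zero has no zeros. In particular, $u$ is annihilated by all the $1$-forms pulled back along $a$. So $u$ is tangent to the fibres of $a$.

Let $B$ be the image of $a$, and set $U_b=U\cap a^{-1}(b)$. For general $b$, the fibre $U_b$ is smooth. By Proposition \ref{prop:curves}, its dimension is at least two. It is closed in $U$, so it differs from its closure in $Y$ by a finite set. Sections of $L$ on $U_b$ therefore extend to the normalization of this closure. The same applies to the generic fibre $U_\eta$. Hence $E=H^0(U_\eta,L)$ has finite dimension over the field $\C(B)$.

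Choose a non-zero rational section $e$ of $P|_B$. The derivation $\tilde u(e)$ acts on $E$ as a $\C(B)$-linear endomorphism $T$. Write its characteristic polynomial as $\sum_jc_j\lambda^{\dim E-j}$. Then $c_je^{-j}$ pulls back to a rational section of $G^{-j}$. We claim that this section is bounded in the unitary flat metric.

Each point of $\Sigma$ has a small neighbourhood on which $L$ has a holomorphic frame of norm one. Let $K\subseteq U$ be the compact complement of slightly smaller open neighbourhoods. Write $\tilde u=\nabla_u+\mu$, where $\nabla$ is the Chern connection and $\mu$ is a smooth section of $G^{-1}$. For general $b$, each root $\lambda$ of the specialized characteristic polynomial is an eigenvalue of $\tilde u(e(b))$ on $H^0(U_b,L)$. Let $s$ be a corresponding eigenvector.

The function $|s|$ attains its maximum on the normalization of the closure of $U_b$. Outside $K$ it is the modulus of a holomorphic function. By the maximum principle, the maximum is therefore attained at a point $x\in K\cap U_b$. At this point $s(x)\ne0$, and $\nabla s$ vanishes on $T_xU_b$. Thus $\lambda=\mu_x(e(b))$, and
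\[
|\lambda|\le|e(b)|\,\max_K|\mu| .
\]
The claim follows.

A bounded rational section is holomorphic. So \eqref{eq:nosec} gives $c_j=0$ for all $j>0$, i.e.~$T$ is nilpotent. Now $E$ contains the restrictions of the sections in $H^0(X,L)$, which embed $X$ in a projective space. Hence, for general $b$, the integral curves of $u(e(b))$ in $U_b$ have polynomial homogeneous coordinates. Since $\nu$ is finite, the general leaves of $G$ are algebraic. This contradicts Corollary \ref{cor:psef}.
\end{proof}

Now $u$ is a vector field, and $\tilde u$ is a derivation of degree zero of the ring $\bigoplus_jH^0(Y,L^j)$. The graded automorphisms of this ring form a linear algebraic group. Let $A$ be the Zariski closure of the flow of $\tilde u$ in this group. It is a connected commutative linear algebraic group, and it acts non-trivially on $Y$.

\begin{lemma}\label{lem:step3}
The vector field $u$ has no zeros in $U$, and $F$ is a trivial bundle.
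\end{lemma}

\begin{proof}
Suppose that $u(z)=0$ with $z\in U$. Then $A$ fixes $z$, and it acts algebraically on the jets of functions at $z$. The jets of the local first integrals of $F$ are fixed by the flow of $u$, hence by $A$. So the Lie algebra of $A$ is tangent to $F$ near $z$, and therefore everywhere. Some subgroup $\mathbb G_m$ or $\mathbb G_a$ of $A$ acts non-trivially. Its orbits are algebraic curves tangent to $F$, contrary to Corollary \ref{cor:psef}.

We thus have an extension $0\to\OO_U\to F\to\OO_U\to0$, and we must show that it splits. Choose a smooth section $w$ of $F$ with $u\wedge w=\pi$. Then $\db w=\xi\otimes u$, and the $(0,1)$-form $\xi$ represents the extension class. Choose a smooth $(1,0)$-form $\alpha$ with $\alpha(u)=1$ and $\alpha(w)=0$. As $u$ lifts, $\iota_u\Theta=\db\mu$ for a smooth function $\mu$. For $c\in\C$ put
\[
\Theta_c:=\Theta+\db\big((\mu+c)\alpha\big),\qquad e_c:=\iota_w\Theta_c .
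\]
Then $\iota_u\Theta_c=0$. It follows that $e_c$ is $\db$-closed. Moreover $e_c=e_0+c\,\iota_w\db\alpha=e_0\pm c\,\xi$.

Let $\sigma\in H^0(U,\Omega^1_U)$. By Lemma \ref{lem:lieb} we have $\sigma(u)=0$. Hence $\sigma(w)$ is holomorphic, so it is constant. The form $\sigma\wedge\Theta_c^{n-1}$ has holomorphic degree $n$ and is annihilated by $u$, so it is zero. Contract it with $w$ and integrate over $S$. Since $\Theta_c$ is cohomologous to $\Theta$, we obtain
\[
\sigma(w)\int_S\Theta^{n-1}=(n-1)\int_S\sigma\wedge e_c\wedge\Theta^{n-2}.
\]
The left hand side does not depend on $c$. Therefore $\int_S\sigma\wedge\xi\wedge\Theta^{n-2}=0$ for all $\sigma$. By \eqref{eq:surj} and Hodge theory, $\xi$ is exact on $S$. So the extension splits on $S$, and hence on $U$.
\end{proof}

We can now finish step (S4).

\begin{theo}\label{theo:nomodel}
There are no models.
\end{theo}

\begin{proof}
Suppose that there is one. By Propositions \ref{prop:dich} and \ref{prop:stable} and the last three lemmas, we may assume that $F$ has a global holomorphic frame $u,w$, where $u$ lifts. Both vector fields extend to the normal variety $Y$. They span a Lie algebra over $\C$, because holomorphic functions on $U$ are constant.

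Let $\Sigma_0\subseteq\Sigma$ be the set of points at which $u$ and $w$ are linearly dependent in the Zariski tangent space. By Borel's fixed point theorem, $\Sigma_0$ contains a fixed point $y$ of $A$. The flow of $w$ preserves the Lie algebra spanned by $u$ and $w$. So it preserves the finite set $\Sigma_0$, and it fixes $y$.

The identity component of the stabilizer of $y$ in $\operatorname{Aut}(Y)$ is a linear algebraic group, since it acts faithfully on the jets of some finite order at $y$. As $Y$ is normal, a power of $L$ is linearizable for this group \cite{Sum}. Hence $w$ lifts as well. So the inclusion of $F$ lifts, contrary to Lemma \ref{lem:Fnolift}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:A}]
Suppose that a Poisson subvariety of positive dimension in $D_2$ meets $D_0$ in a finite set. Choose such a subvariety $Y_1$ of minimal dimension. By minimality, $\Sing Y_1$ is finite. Outside the finite set $\Sing Y_1\cup(Y_1\cap D_0)$, the bivector $\pi$ is tangent to $Y_1$ and has rank two. So the normalization of $Y_1$ is a model, contrary to Theorem \ref{theo:nomodel}.
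\end{proof}

\section{Degeneracy Loci}\label{sec:loci}

\subsection{Subvarieties of Corank at Most One}

Proposition \ref{prop:lift} also applies to the powers of $\pi$. In corank one, the leaves are defined by a line bundle valued $1$-form, and no stability argument is needed. The following statement should be compared with \cite[Section 7]{Dr17}, which deals with smooth varieties, and with \cite{DPPT26}, where positive currents give a related obstruction for Fano manifolds.

\begin{prop}\label{prop:corank}
Let $\pi$ be a Poisson structure on a projective manifold $X$. Let $k\ge1$, and assume that $D_{2k-2}\ne\emptyset$. Let $Y\subseteq X$ be a Poisson subvariety of dimension $n\le2k+1$ on which $\pi$ has generic rank $2k$. Then
\[
\Sigma:=\Sing Y\cup(Y\cap D_{2k-2})
\]
has dimension at least $2k-1$.
\end{prop}

\begin{proof}
Suppose that $\dim\Sigma\le2k-2$, and set $U=Y\setminus\Sigma$. Let $L$ be very ample, with a metric whose Chern form $\Theta_0$ is K\"ahler. Choose general sections $s_1,\dots,s_{2k-1}$ of $L$. They have no common zero on $\Sigma$. So, for small $\varepsilon>0$, the Stein open sets $V_j=\{|s_j|^2>\varepsilon\}$ cover $\Sigma$.

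Let $\varphi_j$ be a smooth function on $X$ which equals $\log|s_j|^2$ on $V_j$. Then $\Theta_j=\Theta_0+dd^c\varphi_j$ vanishes on $V_j$. Put
\[
\Phi=\Theta_1\wedge\dots\wedge\Theta_{2k-1}\wedge\Theta_0 .
\]
The multivector field $v=\pi^k$ has a zero on $X$. By Proposition \ref{prop:lift}, $\iota_v\Phi=\db\gamma$, where both $\Phi$ and $\gamma$ vanish near $\Sigma$. By Stokes' theorem,
\begin{equation}\label{eq:van}
\int_Ua\wedge\iota_v\Phi=0\qquad\text{for every $\db$-closed $(n,n-2k)$-form $a$ on $U$.}
\end{equation}

If $n=2k$, then $U$ is symplectic. Taking for $a$ the top power of the symplectic form, we get $\int_Y\Phi=0$. This is absurd.

Now let $n=2k+1$, and set $N=K_U^{-1}$. On $U$, the multivector field $v$ corresponds to a nowhere zero form $\theta\in H^0(U,\Omega^1_U\otimes N)$, which satisfies $\theta\wedge\Phi=\pm\iota_v\Phi$. The kernel of $\theta$ is the symplectic foliation, and $N$ is its normal bundle.

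Let $Z\subseteq U$ be the smooth projective surface cut out on $Y$ by the $s_j$. By the Poincar\'e--Lelong formula, $\Theta_j$ differs from the divisor of $s_j$ by $dd^c$ of a function vanishing on $V_j$. Hence $\Theta_1\wedge\dots\wedge\Theta_{2k-1}$ is cohomologous to $Z$ with compact supports in $U$. So \eqref{eq:van} becomes
\begin{equation}\label{eq:van2}
\int_Z\theta\wedge a\wedge\Theta_0=0\qquad\text{for all }[a]\in H^1(U,N^{-1}).
\end{equation}

The Bott connection lifts the foliation to $DN$. By Lemma \ref{lem:bott}, the class $c_1(N)\in H^1(U,\Omega^1_U)$ is of the form $[\theta\wedge a]$. Thus $N^2\cdot Z=0$ because $\theta\wedge\theta=0$, and $N\cdot L\cdot Z=0$ by \eqref{eq:van2}. By Lemma \ref{app:pic}, applied to the normalization of $Y$, the bundle $N$ is unitary flat on $U$.

By Hodge theory, the restriction of $\theta$ to a general complete intersection surface is closed for the flat connection. The tangent planes of such surfaces are dense among all tangent planes to $U$. So $\theta$ is closed on $U$. Its conjugate $\bar\theta$ is then a $\db$-closed $(0,1)$-form with values in $N^{-1}$. As $Z$ is general, $\theta|_Z\neq0$, and
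\[
\int_Zi\theta\wedge\bar\theta\wedge\Theta_0>0 .
\]
This contradicts \eqref{eq:van2}.
\end{proof}

\subsection{Main Theorem and Examples}

Theorem \ref{theo:B} is a consequence of the following description of a counterexample.

\begin{theo}\label{theo:minimal}
Suppose that Conjecture \ref{conj} fails for $(X,\pi)$ and $s$. Then there is a Poisson subvariety $Y\subseteq X$ of generic rank $2k$, where
\[
2k\ge\max(4,s+2)\qquad\text{and}\qquad\dim Y\ge2k+2 .
\]
\end{theo}

\begin{proof}
By assumption, $D_s\ne\emptyset$ and $\dim D_s\le s<\dim X$. Let $Y$ have minimal dimension among the Poisson subvarieties of dimension greater than $s$. It is not contained in $D_s$, so its generic rank is $2k\ge s+2$. In particular $D_{2k-2}\neq\emptyset$.

By minimality, $\Sing Y\cup(Y\cap D_{2k-2})$ has dimension at most $s\le2k-2$. So Proposition \ref{prop:corank} gives $\dim Y\ge2k+2$. If $k=1$, then $s=0$, so $D_0$ is finite and non-empty, while $Y\subseteq D_2$. This is excluded by Theorem \ref{theo:A}.
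\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:B}]
The subvariety $Y$ in Theorem \ref{theo:minimal} has rank at least four, and dimension at least $\max(6,s+4)$. This proves i) and ii). Moreover $Y$ is not generically symplectic. So in case iii) we have $Y\neq X$, whence $\dim X\ge\max(7,s+5)$. This proves iii).
\end{proof}

\begin{rem}
The conjecture as printed in \cite{Bea} also follows when $\pi$ has rank two or $\dim X\le4$. The only case with $s>0$ is that of a generically symplectic fourfold. There, $D_2\setminus D_0$ is open in the divisor $D_2$.
\end{rem}

\begin{example}[The hypothesis on $2$-forms]
Let $X$ be the product of an abelian surface and a projective manifold, and let $\pi$ be the symplectic structure of the first factor. Then $D_2=X$ and $D_0=\emptyset$. So the hypothesis of Theorem \ref{theo:A} cannot be dropped.
\end{example}

\begin{example}[Strata of constant rank]\label{ex:sp4}
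Let $\pi_{\mathrm{lin}}$ be the linear Poisson structure on the dual of $\mathfrak g=\mathfrak{sp}_4(\C)$. On $\C\oplus\mathfrak g^*$, with first coordinate $x_0$, the bivector field $x_0\pi_{\mathrm{lin}}$ is Poisson and invariant under dilations. So it descends to a Poisson structure $\pi$ on $\PP^{10}$. This structure vanishes on the hyperplane $x_0=0$, and it equals $\pi_{\mathrm{lin}}$ on the complement. Its rank is $8$.

The centralizer of a non-zero semisimple element of $\mathfrak g$ has dimension at most $4$. So every coadjoint orbit which is not nilpotent has dimension at least $6$. The nilpotent orbits have dimensions $0$, $4$, $6$ and $8$, one for each value. Hence $D_4\setminus D_2$ is the minimal nilpotent orbit. It is non-empty and has dimension exactly $4$. Therefore \cite[Conjecture 5]{Bea} fails for the stratum of rank exactly $4$. Conjecture \ref{conj} is not affected, since $D_4$ contains a hyperplane.
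\end{example}

\appendix

\section{Restriction Theorems and Algebraicity of Leaves}\label{app}

Let $Y$ be a normal projective variety of dimension $n\ge2$, and let $L$ be an ample and globally generated line bundle on $Y$. Let $U$ be a smooth open subset whose complement has codimension at least two. Stability of a vector bundle on $U$ means slope stability of its reflexive extension with respect to $L$.

\begin{theo}\label{app:restr}
Assume that $Y\setminus U$ is finite. Let $V$ be an algebraic vector bundle on $U$, and let $S\in|mL|$ be general, with $m\gg0$.
\begin{itemize}
\item[i)] The restriction $H^0(U,V)\to H^0(S,V|_S)$ is bijective.
\item[ii)] If $V$ is stable, then so is $V|_S$.
\end{itemize}
\end{theo}

Part i) is the lemma of Enriques--Severi--Zariski: the reflexive extension $\hat V$ has depth at least two, so $H^j(Y,\hat V\otimes L^{-m})=0$ for $j=0,1$ and $m\gg0$. Part ii) is the Mehta--Ramanathan theorem \cite{MR}. For singular $Y$ it follows from \cite[Theorem 5.2]{Lan}, as explained in \cite[Section 2]{HP}.

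\begin{lemma}\label{app:pic}
Assume that $n\ge3$ and that $Y\setminus U$ has codimension at least three. Let $\tilde Y\to Y$ be a resolution which is an isomorphism over $U$. If a line bundle $G$ on $U$ satisfies $G\cdot L^{n-1}=G^2\cdot L^{n-2}=0$, then $G\cong P|_U\otimes T$, with $P\in\Pic^0(\tilde Y)$ and $T$ torsion. In particular $G$ is unitary flat.
\end{lemma}

\begin{proof}
Let $Z\subseteq U$ be the surface cut out by $n-2$ general members of $|L|$. By the Hodge index theorem, a power $G^l|_Z$ lies in $\Pic^0(Z)$. The bundle $L$ is nef and big on $\tilde Y$ and on its successive general sections. So Kawamata--Viehweg vanishing gives $H^1(\tilde Y,\OO)\cong H^1(Z,\OO)$, and $\Pic^0(\tilde Y)\to\Pic^0(Z)$ is onto. As $\Pic^0(\tilde Y)$ is divisible, there is $P$ in it such that $(G\otimes P^{-1})^l$ is trivial on $Z$.

By \cite[Theorem 1]{RS}, the class group of a normal projective variety of dimension at least three injects into that of a general member of an ample base point free linear system. Applying this repeatedly, we find that $\Pic(U)\to\Pic(Z)$ is injective. So $(G\otimes P^{-1})^l$ is trivial on $U$.
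\end{proof}

A vector bundle $V$ on $U$ is \emph{pseudoeffective} if, for every $c>0$, there are positive integers $i,j$ with $i>cj$ and $H^0(U,\Sym^iV\otimes L^j)\ne0$. The following criterion builds on work of Bost, Bogomolov--McQuillan and Campana--P\u aun.

\begin{theo}[{Druel \cite[Proposition 8.4]{Dr18}}]\label{app:druel}
Let $V\subseteq TU$ be a foliation, i.e.~a saturated involutive subsheaf, and assume that it is locally free. If $V^*$ is not pseudoeffective, then $V$ is algebraically integrable.
\end{theo}

\begin{theo}[{H\"oring--Peternell \cite[Theorem 1.1]{HP}}]\label{app:HP}
Let $V$ be a pseudoeffective vector bundle of degree zero on a polarized projective manifold. Assume that all the symmetric powers of $V$ are stable, and that its algebraic holonomy group is connected. Then $V$ is numerically flat. In particular $c_2(V)=0$.
\end{theo}

The algebraic holonomy group of a stable bundle $V$ of degree zero is the smallest algebraic subgroup containing the Narasimhan--Seshadri monodromy of $V$ along all curves through the base point on which $V$ is polystable \cite{BK}.

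\end{document}
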